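\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A congruence for the coincidence rank]{A congruence for the coincidence rank of quadratic Pisot substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the inflation of a primitive substitution is a quadratic Pisot number with minimal polynomial $f$, then $f^2$ divides the characteristic polynomial of the substitution matrix modulo the coincidence rank. Nothing is assumed about the number of letters, the remaining eigenvalues, or the order of the letters. As a consequence, the tiling flow has pure discrete spectrum whenever two integers read off from the characteristic polynomial are coprime. The resulting bound on the coincidence rank is attained for every value of the rank.
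\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A primitive, non-periodic substitution $\phi$ generates a space $\Omega$ of tilings of the line, on which $\R$ acts by translation. Suppose that the \emph{inflation} $\beta$, the Perron--Frobenius eigenvalue of the substitution matrix $M$, is a Pisot number. Then this flow is an almost everywhere $r$-to-one extension of a translation flow on a torus or solenoid. The integer $r$ is the \emph{coincidence rank}, and the flow has pure discrete spectrum exactly when $r=1$ (\cite{BKw,BBK,BK}).

Write the characteristic polynomial of $M$ as $fg$, where $f$ is the minimal polynomial of $\beta$. The Pisot substitution conjecture predicts that $r=1$ if $g=1$ (see the survey \cite{ABBLS}; the two-letter case is proved in \cite{BD,HS}, and a general proof is proposed in \cite{N}). Substitutions produced by numeration systems, by recoding, or by finite extensions usually have $g\ne1$, however, and then every value of $r$ occurs. The tests available in that case depend on the words $\phi(a)$ themselves: one can run an overlap algorithm (\cite{AL}), or look for a special pattern of letters (\cite{B2,B3}). This leaves the problem of what the matrix alone says about $r$ when $g$ is arbitrary.

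For substitutions of constant length, an answer is contained in Friedman's work on the road coloring problem (\cite{F}). The column number divides the sum of the entries of the primitive integer Perron--Frobenius eigenvector, and therefore divides $g(\beta)$. For irrational $\beta$, attention has centered on the case in which $g$ contributes nothing to the rational cohomology of $\Omega$. The Coincidence Rank Conjecture of \cite{BBJS} asserts that $r$ then divides a power of the norm of $\beta$. It is proved there for $\beta$ of degree one, and in \cite{B1} for $r=2$. In this article we treat every $g$, for $\beta$ of degree two.

\medskip
\noindent{\bf Theorem} (Theorem \ref{main} in text): Let $\phi$ be a primitive substitution whose inflation is a quadratic Pisot number with minimal polynomial $f$. Let $fg$ be the characteristic polynomial of its matrix, and let $Ax+B$ be the remainder of $g$ on division by $f$. Then the coincidence rank divides both $A$ and $B$. In particular, if $\gcd(A,B)=1$ then the tiling flow has pure discrete spectrum.
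\medskip

Since $\beta$ is a simple eigenvalue, $A$ and $B$ are not both zero, so the theorem always confines $r$ to an explicit finite set. For each positive integer $m$ there is a substitution with $r=\gcd(A,B)=m$. We do not settle the corresponding question in degree three or more (see Remark \ref{higher}).

\medskip
The proof has four steps.
\begin{enumerate}
\item Let $\Gamma$ be the group generated by the return vectors, and take all $\Gamma$-translates of the tiles of one tiling. Those lying over a typical point of $\R$ fall into exactly $r$ classes under eventual coincidence. We call these classes \emph{blocks}.
\item Galois conjugation arranges the tiles of a block along a second copy of $\R$. Two blocks are \emph{linked} if they agree over a long interval of that line. Each block is joined to each of its $\Gamma$-translates by a chain of links.
\item Linked blocks can be cut and spliced. Splicing along a chain shows that the group generated by the tile frequencies contains $1/r$ times the lattice dual to $\Gamma$.
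\item Dually, every integer vector in the kernel of $f(M)$ has its length in $r\Gamma$. This gives the congruence.
\end{enumerate}

The facts that we quote about the coincidence rank come from \cite{BKw,BBK,BK,B1}. Step (1) uses an argument of Barge and Diamond (\cite{BD}), which rules out $r+1$ disjoint tilings by inflating and passing to a limit, in the form given to it in \cite{B2}. Blocks are the analogue of Friedman's maximal synchronizing sets, and the idea of detecting $r$ in the denominators of frequencies appears in \cite{BBJS}. The proof occupies Section \ref{proof}. Section \ref{applications} contains consequences and the examples that show sharpness.

\section{Background and Notation}\label{background}

Throughout, $\phi$ is a primitive substitution on $\{1,\ldots,n\}$, and $M_{ab}$ is the number of occurrences of $a$ in $\phi(b)$. The inflation $\beta$ is a quadratic Pisot number. We write $x\mapsto x'$ for the nontrivial automorphism of $\Q(\beta)$, so that $0<|\beta'|<1$. Choose positive vectors $\omega$ and $\nu$ with entries in $\Q(\beta)$ such that
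$$\omega M=\beta\omega,\qquad M\nu=\beta\nu,\qquad \omega\cdot\nu=1.$$

A \emph{tile} of type $a$ is a labeled interval $\rho_a+x:=([x,x+\omega_a],a)$. Its image $\Phi(\rho_a+x)$ is the patch of tiles that starts at $\beta x$ and spells $\phi(a)$. The tiling space $\Omega$ consists of the tilings of $\R$ each of whose finite subsets is, up to translation, contained in some $\Phi^k(\rho_a)$. By a \emph{tiling} we always mean an element of $\Omega$. The map $\Phi$ acts on $\Omega$, with $\Phi(T+t)=\Phi(T)+\beta t$. By primitivity, every finite subset of one tiling has a translate in every other, and the number of tiles of type $a$ that begin in an interval of length $N$ is $\nu_aN+o(N)$ (see \cite{Q}). No tiling is periodic, because $\beta$ is irrational.

Let $\pi:\Omega\to\Omega_{max}$ be the maximal equicontinuous factor map. Thus $\Omega_{max}$ is a compact metrizable abelian group on which $\R$ acts minimally by translations. Tilings $T,T'$ are \emph{strongly regionally proximal} if for each $R$ there are tilings $S,S'$ that agree with $T,T'$, respectively, on $[-R,R]$, and agree with each other on some interval of length $2R$. We use the following two results.

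\begin{itemize}
\item[(F1)] The map $\pi$ is almost everywhere $r$-to-one for a finite $r$, the coincidence rank. The flow on $\Omega$ has pure discrete spectrum if and only if $r=1$ (\cite{BKw,BBK,BK}).
\item[(F2)] There are pairwise strongly regionally proximal tilings $T_1,\ldots,T_r$ such that $\Phi^k(T_i)\cap\Phi^k(T_j)=\emptyset$ for all $i\ne j$ and $k\ge0$ (\cite{BK}; see Theorem 4 of \cite{B1}).
\end{itemize}

A \emph{return vector} is a number $x-y$ for which $\rho_a+x$ and $\rho_a+y$ lie in one tiling, for some $a$. If $v$ is a return vector, then $T$ and $T+v$ share a tile for every tiling $T$. Let $\Gamma$ be the group generated by the return vectors. It is a nonzero subgroup of $\omega\cdot\Z^n$ with $\beta\Gamma\subset\Gamma$, so it is free of rank two. Fix a basis $\gamma_1,\gamma_2$ with
$$D:=\gamma_1\gamma_2'-\gamma_1'\gamma_2>0.$$
The set $\{(\gamma,\gamma'):\gamma\in\Gamma\}$ is a lattice of covolume $D$ in $\R^2$, and both of its coordinate projections are dense. By Weyl's theorem, for every bounded interval $J$,
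\begin{equation}\label{weyl}
\#\{\gamma\in\Gamma\cap[0,N]:\gamma'\in J\}=\frac{|J|}{D}\,N+o(N).
\end{equation}

The \emph{frame} of a tiling $T$ is the set of tiles $\{\tau+\gamma:\tau\in T,\ \gamma\in\Gamma\}$. In a frame, the tiles of each type form a single $\Gamma$-orbit. Tilings that share a tile have the same frame. Indeed, if $\tau\in S\cap T$ and $\sigma\in S$, then $\{\tau+v,\sigma+v\}\subset T$ for some $v$, and $v$ is a return vector; so $\sigma$ is in the frame of $T$. It follows that the frames partition the set of all tiles, and that any two frames are translates of each other. It also follows that $T_1,\ldots,T_r$ have a common frame, which we denote by $\E_0$.

For a frame $\E$, the patches $\Phi(\tau)$ with $\tau\in\E$ all lie in a single frame $\E^+$, since $\beta\Gamma\subset\Gamma$. We write $\E^{(k)}$ for the frame obtained by applying this operation $k$ times. Different frames $\E$ may have the same $\E^+$.

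In each frame, fix a tile and let $x_0$ be its left endpoint. The \emph{internal coordinate} of a tile $\tau=\rho_a+x$ of that frame is
$$\tau^*:=(x-x_0)'.$$
Then $(\tau+\gamma)^*=\tau^*+\gamma'$ for $\gamma\in\Gamma$. Only finitely many tiles of a frame meet a given bounded interval and have internal coordinate in a given bounded set. Let $C_0$ be the largest value of $|p'|$, where $p$ ranges over the geometric lengths of the prefixes of the words $\phi(a)$. For each frame $\E$ there is a constant $c$ such that
\begin{equation}\label{child}
|\sigma^*-\beta'\tau^*-c|\le C_0\qquad\text{whenever }\tau\in\E\text{ and }\sigma\in\Phi(\tau).
\end{equation}
Iterating this, we see that the internal coordinates of two tiles of the same tiling differ by at most
$$C:=\frac{2C_0}{1-|\beta'|}.$$
So there is a $C_1$ with $|\tau^*|\le C_1$ for all $\tau\in T_1\cup\cdots\cup T_r$. Put $L:=\max\{C,4C_1\}+1$. A \emph{window} in a frame $\E$ is a set $\{\tau\in\E:\tau^*\in J\}$, where $J$ is a closed interval of length $L$. This notion does not depend on the choice of $x_0$.

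\section{Proof of the Main Theorem}\label{proof}

A point $\theta\in\R$ is \emph{regular} for a frame $\E$ if there is no $k\ge0$ for which $\beta^k\theta$ is an endpoint of a tile of $\E^{(k)}$. All but countably many points are regular. For regular $\theta$, let $\E_\theta$ be the set of tiles of $\E$ that contain $\theta$. For $\tau\in\E_\theta$, let $\tau(k,\theta)$ be the tile of $\Phi^k(\tau)$ that contains $\beta^k\theta$. Tiles $\sigma,\tau\in\E_\theta$ are \emph{eventually coincident at $\theta$}, written $\sigma\sim_\theta\tau$, if $\sigma(k,\theta)=\tau(k,\theta)$ for some $k$, and hence for all larger $k$. This is an equivalence relation on $\E_\theta$.

\begin{lemma}\label{classes}
Let $\E$ be a frame. The relation $\sim_\theta$ has at least $r$ classes for every regular $\theta$, and exactly $r$ classes for a dense set of regular $\theta$.
\end{lemma}

\begin{proof}
After a translation we may suppose that $\E=\E_0$. By (F2), the tiles of $T_1,\ldots,T_r$ that contain $\theta$ are pairwise inequivalent. This is the first assertion.

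For $\sigma,\tau\in\E$, let $U(\sigma,\tau)$ be the open set of all $t$ such that, for some $k$, the point $\beta^kt$ is interior to a tile of $\Phi^k(\sigma)\cap\Phi^k(\tau)$. By Baire's theorem, a dense set of regular points lie on the boundary of none of these countably many sets. Let $\theta$ be such a point, and suppose that $\tau_0,\ldots,\tau_r\in\E_\theta$ are pairwise inequivalent. Then some interval $(\theta-\epsilon,\theta+\epsilon)$ lies in every $\tau_i$ and misses $U(\tau_i,\tau_j)$ for all $i\ne j$. Choose a tiling $T\subset\E$ and $\delta_i\in\Gamma$ with $\tau_i\in T+\delta_i$, and put
$$S_i^k:=\Phi^k(T-\theta)+\beta^k\delta_i.$$
For $i\ne j$, the tilings $S_i^k$ and $S_j^k$ share no tile that meets $(-\beta^k\epsilon,\beta^k\epsilon)$. The displacement between a tile of $S_i^k$ and a tile of $S_j^k$ of the same type is an element $\gamma\in\Gamma$ with $|\gamma'|\le C+|\delta_i'-\delta_j'|$. Hence it is either zero or at least $\eta$ in absolute value, for some $\eta>0$ independent of $k$. Pass to a subsequence along which $S_i^k\to S_i$ for each $i$. For $i\ne j$, any two tiles of the same type in $S_i$ and $S_j$ are then displaced by at least $\eta$.

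We claim that the $S_i$ lie in one fiber of $\pi$. Give $\Omega_{max}$ a translation invariant metric. If $v$ is a return vector, then $\Phi^k(T)$ and $\Phi^k(T)+\beta^kv$ agree on an interval whose length tends to infinity. So, by uniform continuity of $\pi$, the time-$\beta^kv$ map of the flow on $\Omega_{max}$ tends to the identity. The same then holds with any element of $\Gamma$ in place of $v$, and the claim follows.

Now let $z\in\Omega_{max}$. Choose $t_m\in\R$ such that $\pi(S_0+t_m)\to z$ and each sequence $S_i+t_m$ converges. The $r+1$ limits lie in $\pi^{-1}(z)$, and they are distinct because the separation by $\eta$ persists in the limit. Thus every fiber has more than $r$ points, which contradicts (F1).
\end{proof}

Call a regular point $\theta$ \emph{good} for $\E$ if $\sim_\theta$ has exactly $r$ classes, and call these classes the \emph{blocks of $\E$ at $\theta$}. We regard the point $\theta$ as part of the data of a block. All of these notions are compatible with translations of $\R$. In particular, if $B$ is a block of $\E$ at $\theta$ and $\gamma\in\Gamma$, then $B+\gamma$ is a block of $\E$ at $\theta+\gamma$.

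Let $B$ be a block of $\E_0$ at $\theta$, and let $\gamma\in\Gamma$. The tiles of $T_1+\gamma,\ldots,T_r+\gamma$ at $\theta$ represent all $r$ classes, so
\begin{equation}\label{once}
\sum_{i=1}^r\#\big(B\cap(T_i+\gamma)\big)=1.
\end{equation}
Every window of $\E_0$ contains $\bigcup_i(T_i+\gamma)$ for some $\gamma\in\Gamma$, because $L>2C_1$. Hence every block meets every window, in $\E_0$ and therefore in each frame.

We say that two blocks $B,\tilde B$ of the same frame, at possibly different points, are \emph{linked} if $B\cap W=\tilde B\cap W$ for some window $W$. Let $\approx$ be the equivalence relation generated by links. Our first goal is to show that $B\approx B+\gamma$.

\begin{lemma}\label{merge}
Let $\E$ be a frame. There are a window $W\subset\E$, a nonempty open interval $I$, an integer $k_0$, and disjoint nonempty sets $W_1,\ldots,W_r\subset W$ with the following properties.
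\begin{enumerate}
\item Each tile of each $W_i$ contains $I$, and no other tile of $W$ meets $I$.
\item For each $i$ there is a tile $\sigma_i$ that contains $\beta^{k_0}I$ and belongs to $\Phi^{k_0}(\tau)$ for all $\tau\in W_i$.
\item For each good $\theta\in I$, the $r$ blocks at $\theta$ meet $W$ in the sets $W_1,\ldots,W_r$.
\end{enumerate}
Moreover, for any good point $\theta$, every block of $\E$ is $\approx$-equivalent to a block at $\theta$.
\end{lemma}

\begin{proof}
Take any window $W$ and any good point $\theta_0$, and let $W_1,\ldots,W_r$ be the intersections of $W$ with the blocks at $\theta_0$. These sets are finite and nonempty. For large $k_0$, the tile $\sigma_i:=\tau(k_0,\theta_0)$ is the same for all $\tau\in W_i$. Only finitely many tiles of $W$ come near $\theta_0$, so (1) and (2) hold for a small interval $I$ about $\theta_0$. If $\theta\in I$ is good, then by (2) each $W_i$ lies in a single block at $\theta$. Each of the $r$ blocks meets $W$, and this gives (3).

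By (3) and its translates, if $\theta$ and $\tilde\theta$ are good points of $I+\gamma$ for some $\gamma\in\Gamma$, then each block at $\theta$ is linked to a block at $\tilde\theta$. The open intervals $I+\gamma$ cover $\R$, and good points are dense. The last assertion follows.
\end{proof}

Suppose that $B$ is a block of $\E^+$ at $\beta\theta$. Then $\theta$ is regular for $\E$, and the map $\tau\mapsto\tau(1,\theta)$ induces an injection from the $\sim_\theta$ classes to the $\sim_{\beta\theta}$ classes. By Lemma \ref{classes} this is a bijection, and $\theta$ is good. The block
$$\{\tau\in\E_\theta:\tau(1,\theta)\in B\}$$
will be called the \emph{pullback} of $B$ to $\E$.

\begin{lemma}\label{pullback}
Two blocks of $\E^+$ are $\approx$-equivalent if and only if their pullbacks to $\E$ are $\approx$-equivalent.
\end{lemma}

\begin{proof}
Let $B$ and $\tilde B$ be blocks of $\E^+$, at $\beta\theta$ and $\beta\tilde\theta$, that agree on a window $W^+$. Since $L\ge C$, we have $(L-2C_0)/|\beta'|\ge L$. So by \eqref{child} there is a window $W\subset\E$ with $\Phi(\tau)\subset W^+$ for all $\tau\in W$. Suppose that $\tau\in W$ lies in the pullback of $B$. Then $\tau(1,\theta)\in B\cap W^+=\tilde B\cap W^+$. In particular $\tau(1,\theta)$ contains $\beta\tilde\theta$, so $\tau$ contains $\tilde\theta$ and $\tau(1,\tilde\theta)=\tau(1,\theta)\in\tilde B$. Thus $\tau$ lies in the pullback of $\tilde B$. By symmetry, the two pullbacks agree on $W$.

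Pulling back therefore induces a map from the $\approx$-classes of $\E^+$ to those of $\E$. To see that it is onto, fix $\theta$ with $\beta\theta$ good for $\E^+$. By Lemma \ref{merge}, each class of $\E$ contains a block at $\theta$, and each block at $\theta$ is a pullback. By Lemma \ref{merge} again, $\E$ has at most $r$ classes. The frame $\E^+$ has the same number, since it is a translate of $\E$. Hence the induced map is a bijection.
\end{proof}

\begin{lemma}\label{chain}
If $B$ is a block of a frame $\E$ and $\delta\in\Gamma$, then $B\approx B+\delta$.
\end{lemma}

\begin{proof}
We first show that two blocks that meet the same tiling $T\subset\E$ are equivalent. Let these be $B_1$ at $\theta_1$ and $B_2$ at $\theta_2$, and let $P$ be the set consisting of the tiles of $T$ at $\theta_1$ and $\theta_2$. Take any frame $\mathcal{F}$, with data $W,I,k_0,W_i,\sigma_i$ as in Lemma \ref{merge}. The tile $\sigma_1$ contains the open interval $\beta^{k_0}I$. So, by primitivity, there are $k\ge k_0$ and $t\in\R$ such that $\Phi^{k-k_0}(\sigma_1)$ contains $P+t$ and the tiles of $P+t$ lie in $\beta^kI$. Translating $\mathcal{F}$ and its data by $-\beta^{-k}t$, we may assume that $t=0$. Then
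$$P\subset\Phi^k(\tau)\qquad\text{for all }\tau\in W_1,$$
and in particular $\mathcal{F}^{(k)}=\E$.

Pull $B_1$ and $B_2$ back $k$ times, to $\mathcal{F}$. The results are blocks at the points $\beta^{-k}\theta_1$ and $\beta^{-k}\theta_2$ of $I$, and both contain $W_1$. By Lemma \ref{merge}(3), both meet $W$ in exactly $W_1$, so they are linked. Applying Lemma \ref{pullback} $k$ times gives $B_1\approx B_2$.

We may now write $[T]$ for the common class of the blocks that meet a tiling $T\subset\E$. Every tile contains a good point, so tilings that share a tile have the same class. Hence $[T+v]=[T]$ for every tiling $T\subset\E$ and every return vector $v$, and therefore $[T+\delta]=[T]$. Finally, if $B$ meets $T$, then $B+\delta$ meets $T+\delta$.
\end{proof}

The next proposition turns a chain of links into an identity for the tile frequencies.

\begin{proposition}\label{frequencies}
For each $\delta\in\Gamma$ there is a vector $m\in\Z^n$ such that
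$$m\cdot\nu=\frac{\delta'}{rD}.$$
\end{proposition}

\begin{proof}
We work in the frame $\E_0$. For a function $F:\E_0\to\Z$ supported on tiles that meet some bounded interval, and for $\gamma\in\Gamma$, put
$$\langle F,\gamma\rangle:=\sum_{i=1}^r\ \sum_{\tau\in T_i+\gamma}F(\tau).$$
The sum has finitely many nonzero terms, and every tile in it satisfies $\tau^*\in[\gamma'-C_1,\gamma'+C_1]$. By \eqref{once}, $\langle\one_B,\gamma\rangle=1$ for every block $B$.

Fix a block $B$. By Lemma \ref{chain} there are blocks
$$B=B_0,\ B_1,\ \ldots,\ B_q=B+\delta$$
such that $B_{j-1}$ and $B_j$ agree on a window. Let $c_j$ be the midpoint of the interval that defines this window, and set
$$F_j(\tau):=\begin{cases}\one_{B_{j-1}}(\tau)-\one_{B_j}(\tau)&\text{if }\tau^*>c_j,\\ 0&\text{if }\tau^*\le c_j.\end{cases}$$
We claim that $\langle F_j,\gamma\rangle=0$ for all $\gamma\in\Gamma$. If the interval $[\gamma'-C_1,\gamma'+C_1]$ lies to the right of $c_j$, then $\langle F_j,\gamma\rangle=1-1$. If it lies to the left, every term is zero. If it contains $c_j$, then, because $L>4C_1$, all tiles in the sum lie in the window, and $F_j$ vanishes there. This proves the claim.

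Let $G(\tau):=\one_B(\tau)$ if $\tau^*>0$, and $G(\tau):=0$ otherwise. Define
$$H(\tau):=G(\tau)-G(\tau-\delta)-\sum_{j=1}^qF_j(\tau).$$
When $\tau^*$ is large and negative, all terms vanish. When $\tau^*$ is large and positive, the sum telescopes to $\one_B(\tau)-\one_{B+\delta}(\tau)$, so again $H(\tau)=0$. Each tile in the support of $H$ contains one of finitely many points of $\R$. Hence $H$ has finite support. Writing $s(\gamma):=\langle G,\gamma\rangle$, we have
\begin{equation}\label{telescope}
\langle H,\gamma\rangle=s(\gamma)-s(\gamma-\delta)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Let $m_a$ be the sum of $H$ over the tiles of type $a$. We sum \eqref{telescope} over $\gamma\in\Gamma\cap[0,N]$. Let $\tau=\rho_a+x$ be a tile of $\E_0$. The $\gamma\in\Gamma\cap[0,N]$ with $\tau\in T_i+\gamma$ correspond bijectively to the tiles of type $a$ in $T_i$ that begin in $[x-N,x]$. So the left side sums to
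$$r\,(m\cdot\nu)\,N+o(N).$$

For the right side, note that $s(\gamma)\in\{0,1\}$, with $s(\gamma)=1$ if $\gamma'>C_1$ and $s(\gamma)=0$ if $\gamma'<-C_1$. Thus
$$s(\gamma)=\one_{(0,\infty)}(\gamma')+e(\gamma),$$
where $e$ is bounded and vanishes for $|\gamma'|>C_1$. In the sum of $e(\gamma)-e(\gamma-\delta)$ over $\Gamma\cap[0,N]$, everything cancels except terms from two intervals of length $|\delta|$. These contribute $O(1)$. By \eqref{weyl}, the remaining terms $\one_{(0,\infty)}(\gamma')-\one_{(\delta',\infty)}(\gamma')$ sum to $\delta'N/D+o(N)$. Dividing by $N$ and letting $N\to\infty$ gives $r\,(m\cdot\nu)=\delta'/D$.
\end{proof}

\begin{corollary}\label{weight}
If $u\in\Z^n$ and $f(M)u=0$, then $\omega\cdot u\in r\Gamma$.
\end{corollary}

\begin{proof}
The eigenvalue $\beta$ is simple, and hence so is $\beta'$. Over $\Q(\beta)$, the kernel of $f(M)$ therefore has as a basis $\nu$ and its conjugate $\nu'$. Since $u$ is rational, $u=y\nu+y'\nu'$ for some $y\in\Q(\beta)$. We have $\omega\cdot\nu'=0$, because these are left and right eigenvectors for different eigenvalues. Thus $\omega\cdot u=y$.

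Let $\delta\in\Gamma$, and take $m$ as in Proposition \ref{frequencies}. Since $D'=-D$,
$$m\cdot u=y\,(m\cdot\nu)+y'\,(m\cdot\nu)'=\frac{y\delta'-y'\delta}{rD},$$
and this number is an integer. Write $y=y_1\gamma_1+y_2\gamma_2$ with $y_1,y_2\in\Q$. The choices $\delta=\gamma_2$ and $\delta=\gamma_1$ show that $y_1/r$ and $y_2/r$ are integers.
\end{proof}

A \emph{return word} is the word spelled by the tiles of a tiling from one tile up to, but not including, a later tile of the same type. Its abelianization is the vector $u\in\Z^n$ that counts its letters. The numbers $\omega\cdot u$ obtained in this way generate $\Gamma$. We state the main theorem for a general lattice, which will be useful in Section \ref{cohomology}.

\begin{theorem}\label{main}
Let $\phi$ be a primitive substitution whose inflation is a quadratic Pisot number with minimal polynomial $f$, and let $r$ be its coincidence rank. Let $\Lambda\subset\Z^n$ be an $M$-invariant subgroup that contains the abelianization of every return word, for instance $\Lambda=\Z^n$. Then the characteristic polynomial of $M$ on $\Lambda$ has the form $fg$, and $f$ divides $g$ in $(\Z/r\Z)[x]$. Equivalently, $r$ divides both coefficients of the remainder of $g$ on division by $f$.
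\end{theorem}

\begin{proof}
Put $\Lambda_0:=\{u\in\Lambda:\omega\cdot u\in\Gamma\}$. This subgroup is $M$-invariant. It has finite index in $\Lambda$, so $M$ has the same characteristic polynomial on both. The map $u\mapsto\omega\cdot u$ sends $\Lambda_0$ onto $\Gamma$ and intertwines $M$ with multiplication by $\beta$, whose characteristic polynomial on $\Gamma$ is $f$. Hence the characteristic polynomial of $M$ on $\Lambda_0$ has the form $fg$.

Let $E:=\Lambda_0\cap\ker f(M)$. It has rank two, and $\Lambda_0/E$ is a free abelian group on which $M$ has characteristic polynomial $g$. By Corollary \ref{weight}, $\omega\cdot E\subset r\Gamma$. So we obtain an equivariant surjection
$$(\Lambda_0/E)\otimes\Z/r\Z\longrightarrow\Gamma/r\Gamma$$
of free $\Z/r\Z$-modules. It splits as a map of $\Z/r\Z$-modules. Its kernel is thus projective of constant rank, and so is free. In a basis that extends a basis of the kernel, the matrix of $M$ is block triangular, and the diagonal block corresponding to $\Gamma/r\Gamma$ has characteristic polynomial $f$. Therefore $f$ divides $g$ modulo $r$. Since $f$ is monic, this is the same as saying that the remainder vanishes modulo $r$.
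\end{proof}

\begin{Remark}\label{higher}
{\rm The essential use of degree two is in the proof of Proposition \ref{frequencies}. The internal coordinate ranges over a line, so a window separates the tiles on its left from those on its right. In degree $d\ge3$ a bounded window does not separate, and we do not know whether Theorem \ref{main} remains true. If it does, then every Pisot substitution of degree $d$ on fewer than $2d$ letters has pure discrete spectrum.}
\end{Remark}

\section{Applications}\label{applications}

In this section $\phi$ is still primitive, with quadratic Pisot inflation $\beta$, and we write $f(x)=x^2-px+q$.

\subsection{Criteria that depend only on the matrix}

Rearranging the letters within the words $\phi(a)$ does not change $M$, so each of the following statements applies to all rearrangements at once. On two or three letters, $g$ is monic of degree less than two. It is then its own remainder, and $r=1$; the two-letter case is the theorem of Hollander and Solomyak (\cite{HS}) for quadratic inflation. Four letters is the first case in which mixed spectrum can occur.

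\begin{corollary}
If $\phi$ has four letters and characteristic polynomial
$$(x^2-px+q)(x^2-\tilde px+\tilde q),$$
then $r$ divides $\gcd(p-\tilde p,\,q-\tilde q)$.
\end{corollary}

The next corollary puts no bound on the size of the alphabet. It concerns substitutions whose additional eigenvalues are zeros and roots of unity.

\begin{corollary}
Suppose that $\beta$ has norm $-1$ and that $g$ divides $x^k(x^m-1)$, with $m$ odd. Then $r\le2$. If, in addition, $p$ is odd and $3\nmid m$, then the tiling flow has pure discrete spectrum.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $g(\beta)\in r\Z[\beta]$. Since $\beta$ is a unit, it follows that $\beta^m\equiv1$ modulo $r\Z[\beta]$. Taking norms gives $-1\equiv1\pmod r$, so $r\le2$. If $p$ is odd, then $f\equiv x^2+x+1\pmod 2$, and $\beta$ has order three modulo $2\Z[\beta]$. In that case $r=2$ forces $3\mid m$.
\end{proof}

\subsection{Cohomology}\label{cohomology}

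The congruence also has a form that does not refer to an alphabet. Let $h$ be the characteristic polynomial of the automorphism that $\Phi$ induces on the \v{C}ech cohomology $\check H^1(\Omega;\Q)$.

\begin{corollary}\label{cech}
There is a $k\ge0$ such that $f^2$ divides $x^kh$ modulo $r$. In particular, if a prime $\ell$ divides $r$ but not the norm of $\beta$, then $f^2$ divides $h$ modulo $\ell$, and $\dim\check H^1(\Omega;\Q)\ge4$.
\end{corollary}

\begin{proof}
Replace $\phi$ by its collared version. This is primitive, has the same inflation, and has a topologically conjugate tiling flow, so $r$ and $h$ do not change. By \cite{AP}, $\Omega$ is then the inverse limit of a finite graph $K$, with one edge for each letter, under the map induced by $\phi$. Let $\Lambda:=H_1(K;\Z)\subset\Z^n$. It is $M$-invariant, and it contains the abelianization of each return word, because a return word traces a loop in $K$. Since $\check H^1(\Omega;\Q)$ is the direct limit of the dual of $\Lambda\otimes\Q$ under $M$, the characteristic polynomial of $M$ on $\Lambda$ is $x^kh$ for some $k$. Theorem \ref{main} gives the first assertion. If $\ell\nmid q$, then $f$ is prime to $x$ modulo $\ell$, and the second assertion follows.
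\end{proof}

For comparison, the bound of \cite{B1}, which holds in any degree $d$ when $r=2$ and the norm is odd, is $\dim\check H^1(\Omega;\Q)\ge2d-1$. In the special case $h=f$, Corollary \ref{cech} says that $f$ divides a power of $x$ modulo $r$. Every prime factor of $r$ then divides both $p$ and $q$, which contains the Coincidence Rank Conjecture in degree two.

\subsection{Sharpness}

Fix $m\ge1$, and consider the substitution on the $2m$ letters $a_i,b_i$, $i\in\Z/m\Z$, given by
$$\phi_m(a_i)=a_ib_{i+1},\qquad\phi_m(b_i)=a_i.$$
This is the Fibonacci substitution with an index that records the Zeckendorf digit sum modulo $m$. It is primitive, its inflation is the golden mean $\beta$, and we may give each $a_i$ length $\beta$ and each $b_i$ length $1$.

\begin{proposition}
For $\phi_m$, the remainder of $g$ on division by $f$ is the constant $m$, and the coincidence rank is $m$.
\end{proposition}

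\begin{proof}
Decomposing $M$ along the characters of $\Z/m\Z$ shows that its characteristic polynomial is
$$\prod_{\zeta^m=1}(x^2-x-\zeta)=(x^2-x)^m-1.$$
Hence $g=\sum_{j=0}^{m-1}(x^2-x)^j$, which is congruent to $m$ modulo $f=x^2-x-1$. By Theorem \ref{main}, $r$ divides $m$.

The word $\phi_m^3(a_0)=a_0b_1a_1a_1b_2$ shows that $\beta$ is a return vector. So $\Gamma$ contains $\beta$ and $\beta^2$, and $\Gamma=\Z[\beta]$. The tiles with endpoints in $\Z[\beta]$ therefore form a single frame. It contains the $m$ tiles $\rho_{a_i}$, all supported on $[0,\beta]$. The patches $\Phi^k(\rho_{a_i})$ differ from one another by a shift of all indices, so no two of them share a tile. Thus $\sim_\theta$ has at least $m$ classes at every regular $\theta\in(0,\beta)$, and $r\ge m$ by Lemma \ref{classes}.
\end{proof}

\end{document}
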